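# Damping of oscillations and existence of the active phase in the non-Markovian contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional contact process with fixed particle lifetime $\tau$ is studied without approximation. For large $\tau$ the density is shown to oscillate with period $\tau+1$ and damping time of order $\tau^3$. As $\tau\to\infty$, the relative amplitude at time $s\tau^3$ is at most $3e^{-2\pi^2s}$, so the lattice model is damped at least at the mean-field rate. For every $\tau$ and every initial state, the oscillations eventually die out. The process started from one particle becomes extinct for $\tau<2$ and survives with positive probability for large $\tau$.

## I. Introduction

Most rigorous knowledge about absorbing state phase transitions rests on two properties of Harris' contact process [1]. It has no memory, and it is attractive: additional particles never harm the population. A deterministic lifetime destroys both, since an earlier birth also means an earlier death.

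Gerami [2] introduced the contact process on $\mathbb Z$ in which each particle dies at age $\tau$. The simulations in [2] indicated a transition at $\tau_c\simeq3.07$ with directed percolation exponents. They also showed damped oscillations of the density, with a period slightly above $\tau$, which a mean-field delay equation reproduces.

The closest rigorous work is that of Garcia, Luiz and Machado [3]. In the present units they prove extinction on $\mathbb Z$ for $\tau<1$ and derive an exact delayed identity for the density. Their survival proof for this model requires dimension at least two. Renewal contact processes [4] are non-Markovian but remain attractive. Survival on $\mathbb Z$ was recently proved for a different non-attractive model, the contact process with temporary immunity [5]. I know of no earlier proof that the lattice model of [2] oscillates, or that its oscillations are damped.

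In this paper both facts are proved. Theorem 1, the main result, gives the period and the order of the damping time for large $\tau$. Theorem 2 excludes sustained oscillations for all $\tau$. It extends to this model a theorem of Mountford [6] and of Ramírez and Varadhan [7] on one-dimensional systems with bounded jump rates. Theorem 3 establishes the active phase on $\mathbb Z$ and doubles the extinction range of [3].

## II. Model

Let $r_x(t)\in[0,\tau]$ be the remaining lifetime at $x\in\mathbb Z$, and let $v_x=\mathbf 1\{r_x=0\}$ indicate a vacancy. A positive $r_x$ decreases at unit speed. Births set $r_x=\tau$ and occur at rate
$$\beta_x=v_x\big[1-\tfrac12(v_{x-1}+v_{x+1})\big].\tag{1}$$
The process $r(t)$ is Markovian, with generator $\mathcal L$. Write $\rho(t)=\mathbb P(r_0(t)>0)$.

To construct the process, give each site a rate-one Poisson process of *marks*, each pointing to a random neighbor. A mark causes a birth if its site is vacant and that neighbor is occupied. Almost surely, $r_x(t)$ depends on finitely many marks, none of which falls at an initial death time. The process is therefore Feller.

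For a finite interval $\Lambda$, the *window process* $r^\Lambda$ uses the same marks and initial values, with all sites outside $\Lambda$ permanently occupied.

Put $T=\tau+1$. Let $N_x$ count the births at $x$, and define
$$M_x=N_x-\int_0^t\beta_x\,du,\qquad \ell_x=\int_0^tv_xv_{x+1}\,du,\qquad \Theta_x=t+r_x-TN_x .$$
Here $M_x$ is a martingale. The *phase* $\Theta_x$ obeys $d\Theta_x=v_xdt-dN_x$, so
$$\Theta_x(t)-\Theta_x(0)=-M_x+\tfrac12(\ell_{x-1}+\ell_x).\tag{2}$$
Outside a window, $\Theta_x$ is taken to be constant.

Let $\Delta_x=\Theta_{x+1}-\Theta_x$, which equals $r_{x+1}-r_x$ modulo $T$. Its distance from $T\mathbb Z$ is the *gap* of the bond $(x,x+1)$. A *collision* means that both ends of a bond are vacant, and it requires gap zero. If only one end is vacant, a birth there moves $\Delta_x$ by one unit without crossing $T\mathbb Z$.

The letters $C$ and $c$ denote positive constants that may change from line to line.

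## III. Mean-field equation

For a translation-invariant initial law, let $g_k(t)$ be the probability that a given block of $k$ sites is empty. Let $\alpha_k(dt)$ be the mean number of times it becomes empty during $dt$. An empty block is invaded only at its ends, so
$$dg_k=\alpha_k(dt)-(g_k-g_{k+1})\,dt.\tag{3}$$
The birth rate per site is $j=g_1-g_2$. The case $k=1$ gives the identity $\rho'(t)=j(t)-j(t-\tau)$ of [2,3].

The mean-field equation sets $j=\rho(1-\rho)$. Linearizing it at $\bar\rho=1-1/\tau$ gives $\lambda=-(1-2/\tau)(1-e^{-\lambda\tau})$. The fundamental oscillating root is
$$\lambda=\frac{2\pi i}{\tau+1+2/\tau}-\frac{2\pi^2}{\tau^3}+O(\tau^{-4}).\tag{4}$$
This suggests the time scale $\tau^3$. On that scale, however, the noise and the collision terms in (2) are both of order $\tau$, so the lattice interaction is not a small correction. Equation (4) is not used in the proofs.

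## IV. Oscillations

The vacancy density during the period $[nT,(n+1)T)$ is described by
$$q_n(a)=T\,[1-\rho((n+a)T)],\qquad 0\le a<1.$$

**Theorem 1.** *Let the variables $r_x(0)/\tau$ be independent, with a fixed law $\nu$ on $[0,1)$ that is not a point mass. Let $\tau\to\infty$ and $n/\tau^2\to s>0$.*

*(a) For every 1-Lipschitz $\varphi:\mathbb R/\mathbb Z\to[-1,1]$,*
$$\limsup\Big|\int_0^1\varphi\,q_n\,da-\int\varphi\,d\nu\Big|\le C_\nu\sqrt s .$$

*(b) Whatever $\nu$ is,*
$$\limsup\int_0^1|q_n-1|\,da\le3e^{-2\pi^2s}.$$

The initial condition used for the mean-field equation in [2] corresponds to $\nu=(1-\rho_0)\delta_0+\rho_0\,\mathrm{Leb}$. By (a), the density then has a sharp dip at multiples of $\tau+1$ for a number of periods of order $\tau^2$. By (b), the dips flatten on that same scale, at least at the rate in (4).

**Theorem 2.** *For every $\tau>0$ there is $C_\tau$ with the following property. For every initial state, every $a\ge0$ and all large $t$, the laws of $r(t)$ and $r(t+a)$ on $\{|x|\le\sqrt{t/\tau}\}$ differ in total variation by at most $C_\tau(1+a)/\sqrt{\log t}$.*

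In particular $\rho(t+a)-\rho(t)\to0$. By the Feller property, every limit point of the law of $r(t)$ is stationary, and so is every time-periodic law.

Theorem 1 is proved in subsections A–E. First, phase differences are shown to move at most diffusively. Next, the window process is compared with a process whose stationary law is explicit. Finally, the window is removed. Theorem 2 is proved in subsection F.

### A. Motion of the phases

**Lemma 1.** *Let $1\le n\le T^2/4$ and*
$$W_x=\sup_{t\le n\tau}\big(|M_x|+|\ell_x-\ell_{x-1}|+|\Delta_x(t)-\Delta_x(0)|\big).$$
*There are absolute constants $C,A$ such that the following hold for all initial states, on $\mathbb Z$ or in a window.*

*(i) $\mathbb EW_x\le C\sqrt n$.*

*(ii) Take two such processes with the same marks, and $m$ sites at mutual distances greater than $2J+1$. The probability that each of these sites has $W_x>A\sqrt n$ in at least one process is at most $2^{-m}+Cm2^{-J}$.*

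*Proof.* The argument is a discrete version of Tanaka's formula. Put $R=\sqrt n$ and let $\phi'(y)=(1-\{y\}/R)^+$, where $\{y\}\in[0,T)$ is the remainder modulo $T$. There are three cases in which $\mathcal L\phi(\Delta_x)$ can be nonzero.

- If only $x+1$ is vacant, it is at least $(1-\beta_{x+1})\phi'-\beta_{x+1}/2R$.
- If only $x$ is vacant, it is at least $-(1-\beta_x)\phi'-\beta_x/2R$, and $1-\beta_x=v_{x-1}/2$.
- If both are vacant, it equals $\beta_x(1-1/2R)$, and $\beta_x=(1-v_{x-1})/2$.

Thus in every state
$$2\mathcal L\phi(\Delta_x)\ge v_xv_{x+1}-v_{x-1}v_x-(\beta_x+\beta_{x+1})/R .\tag{5}$$
Let $Z_x$ be the martingale part of $\phi(\Delta_x)$, and put $d_x=\ell_x-\ell_{x-1}$. We have $2[\phi(y')-\phi(y)]\le R+R(y'-y)^+/T$, and by (2),
$$\Delta_x(t)-\Delta_x(0)=M_x-M_{x+1}+\tfrac12(d_x+d_{x+1}).$$
Integrating (5), with $N_x\le2n$ and $R\le T/2$, gives
$$d_x^+\le\tfrac14(d_x^++d_{x+1}^+)+5\sqrt n+2(|M_x|+|M_{x+1}|+|Z_x|).$$
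For a bond not contained in the window, $d_x^+=0$ and this is trivial. Since $|d_x|\le t$, the inequality can be iterated to the right. Its mirror image, with martingales $Z'_x$, bounds $d_x^-$. Hence
$$W_x\le C\sqrt n\sum_i3^{-|i|}Y_{x+i},\qquad Y_x=1+n^{-1/2}\sup_{t\le n\tau}\max(|M_x|,|M_{x+1}|,|Z_x|,|Z_x'|).$$

Each martingale $Z$ appearing here has at most $4n$ jumps, each of size at most one. Since $\log(1+y)\ge y-y^2$ for $|y|\le\frac12$, the stochastic exponential of $\pm Z/2\sqrt n$ is at least $\exp(\pm Z/2\sqrt n-1)$. It is a positive supermartingale, so $\mathbb P(Y_x>y)\le Ce^{-y/2}$. This proves (i).

If $W_x>A\sqrt n$, then $Y_{x+i}>cA2^{|i|}$ for some $i$. Indices $|i|>J$ contribute at most $Cm2^{-J}$ in total. For $|i|\le J$, martingales attached to different chosen sites have no common jumps. Stop each at its threshold and multiply their stochastic exponentials, which gives again a supermartingale. The resulting bound is $(C\sum_ie^{-cA2^{|i|}})^m$, which is at most $2^{-m}$ for large $A$. ∎

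Under the hypothesis of Theorem 1 there is $\delta_0>0$ such that, for large $\tau$, a given initial gap exceeds $\delta_0\tau$ with probability at least $\delta_0$. Let $X\ge0$ be the first even site with such a gap, so that $\mathbb EX\le C_\nu$. Unless $W_X\ge\delta_0\tau$, we have $\ell_X=0$ and hence $\ell_{-1},\ell_0\le\sum_{x=0}^XW_x$. Conditioning on the initial state and using (2) yields
$$\mathbb E\min\{1,|\Theta_0(t)-\Theta_0(0)|/T\}\le C_\nu\sqrt{t/\tau^3},\qquad t\ge\tau .\tag{6}$$
Beyond the range of Lemma 1 this bound is trivial.

### B. A reference process

In subsections B and C the window $\Lambda$ is fixed, $L=|\Lambda|$, and $\tau\to\infty$. The *reference process* has birth rates
$$b_x=v_x\,2^{-v_{x-1}-v_{x+1}} .$$
These agree with (1) unless three consecutive sites are vacant. Let $P_t$ be its semigroup, and put
$$\pi_0=T^{-1}(\delta_0+\mathrm{Leb}_{(0,\tau]}),\qquad w=2^{\sum_xv_xv_{x+1}},\qquad \pi\propto w\,\pi_0^{\otimes\Lambda}.$$

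Start from $\pi$ and describe a path by the birth times of all its particles, including the initial ones. The path density is proportional to
$$w(r(0))\prod_{\rm births}b_x\;\exp\Big(-\int\sum_xb_x\,du\Big).$$
A birth multiplies $w$ by $b_x$, and a death divides it by the subsequent value of $b_x$. The density is therefore invariant under time reversal. This is an instance of the insensitivity of reversible systems to lifetime distributions [8], and it has three consequences.

- The law $\pi$ is stationary.
- The adjoint of $P_t$ is conjugate to $P_t$ by the $\pi$-preserving exchange of ages and remaining lifetimes.
- In stationarity, the states just after deaths at $x$ have intensity $b_x\,d\pi\,dt$.

Define
$$\Psi(y)=y\max\{4\pi^2,\ \pi(e^{y/2}-1)^2\},\qquad \int_{h(s)}^\infty\frac{dy}{\Psi(y)}=s ,$$
where $\pi$ is the number. The function $h$ is finite, continuous and decreasing on $(0,\infty)$. Since $\int_3^\infty dy/\Psi\le e^{-3}/[3\pi(1-e^{-3/2})^2]<0.01$,
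$$h(s)\le3e^{-4\pi^2(s-0.01)}\le\tfrac92e^{-4\pi^2s}\qquad(s\ge0.01).\tag{7}$$

A smooth positive probability density $u$ on the unit $L$-torus, with entropy $\int u\log u=Ly$, satisfies
$$I(u):=\int|\nabla u|^2/u\ \ge\ 2L\Psi(y).\tag{8}$$
The first term of $\Psi$ comes from the sharp logarithmic Sobolev inequality on the circle [9], tensorized. For the second, run the heat flow generated by half the Laplacian for a time $t$. The entropy decreases at rate $I/2$, the functional $I$ does not increase, and the kernel is at most $(1+(2\pi t)^{-1/2})^L$. Hence
$$Ly\le L\log\big(1+(2\pi t)^{-1/2}\big)+tI(u)/2 .$$
Choosing $t$ so that the logarithm equals $y/2$ gives (8).

**Lemma 2.** *Fix $K$ and $s>0$. If the reference process starts from a density at most $K$ with respect to $\pi$, its relative entropy at all times $t\ge s\tau^3$ is at most $Lh(s)+o(1)$, uniformly in the initial density.*

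*Proof.* By time reversal it suffices to treat $f_t=P_tf$ and $H(t)=\int f_t\log f_t\,d\pi$. Mixing $f$ with a small multiple of the constant density changes $H$ by a uniformly small amount. After enlarging $K$ we may thus assume $1/K\le f\le K$.

Let $\nabla_xf$ be the change of $f$ caused by a birth at $x$. The martingale $f_{t-a}(r(a))$ jumps only at births, so
$$-H'(t)=D(t):=\sum_x\int b_x\,\Phi(f_t+\nabla_xf_t,f_t)\,d\pi ,$$
where $\Phi(p,q)=p\log(p/q)-p+q\ge(p-q)^2/(2\max(p,q))$. For $t\ge\tau$ put $e(t)=H(t-\tau)-H(t)$. We claim that
$$\tau^2e(t)\ge L\Psi(H(t)/L)-o(1)\quad\text{whenever }D(t)\le\tau^{-2}.\tag{9}$$
Since $H\le\log K$, only the case $e(t)=O(\tau^{-2})$ needs proof.

If $r_x=a\in[0,\tau]$, the Markov property gives $f_t(r)=\mathbb Ef_{t-a}(\tilde r(a))$. Here $\tilde r$ records coordinate $x$ as $0$, while the other sites evolve as if $x$ were occupied. Its generator differs from that of the reference process by the bounded operator
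$$\Gamma_x=-b_x\nabla_x+b_{x-1}\nabla_{x-1}+b_{x+1}\nabla_{x+1}.$$
By Duhamel's formula, $f_t$ is Lipschitz in $r_x\in[0,\tau]$, and almost everywhere on the cube $(0,\tau)^\Lambda$,
$$\partial_xf_t(r)=\mathbb E_r\big[(\Gamma_xf_{t-a})(r(a))\big],\qquad a=r_x .\tag{10}$$

The right side is evaluated at the death of the particle at $x$. Fix $\eta>0$ and split it as $G_x+B_x$. The part $G_x$ comes from the event that, at this death, both neighbors are occupied and $|\nabla_xf_{t-a}|\le\eta f_{t-a}$. The Cauchy–Schwarz inequality and the intensity of deaths give
$$\sum_x\int_{\rm cube}G_x^2/f_t\,d\pi\le2(1+\eta)e(t).$$
Where $|\nabla_xf|>\eta f$, we have $|\nabla_xf|\le C\Phi$. A collision has $\pi$-probability $O(\tau^{-2})$. Another application of Cauchy–Schwarz therefore gives
$$\int_{\rm cube}|B_x|\,d\pi\le Ce(t)+C\sqrt{e(t)/\tau}=O(\tau^{-3/2}).$$

Regard $u(\theta)=f_t(\tau\theta)$ as a function on the unit torus. The law $\pi$ is uniform on the cube and gives it mass $1-O(1/\tau)$. So $u$ has integral $1+o(1)$ and entropy $H(t)+o(1)$. Its jump across the face $\theta_x=0$ has size $|\nabla_xf_t|$. That face has $\pi$-mass of order $1/\tau$, so the mean square jump is at most $C\tau D(t)=o(1)$.

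The distributional gradient of $u$ is thus $\tau G$ plus a measure of mass $o(1)$. Convolve $u$ with a smooth kernel of fixed width $\varepsilon$. The entropy changes by $O(\varepsilon)$, because $u$ has bounded variation and lies in $[1/K,K]$. By convexity, the convolution has $I\le2(1+\eta)\tau^2e(t)+o(1)$. Apply (8), and let $\tau\to\infty$ and then $\varepsilon,\eta\to0$. This proves (9).

The set $\{D>\tau^{-2}\}$ has measure at most $\tau^2\log K$. Hence some grid $t_k=t_0+k\tau$, with $0\le t_0<\tau$, meets it only $O(\tau)$ times. Put $y_k=H(t_k)/L$. As long as $y_k$ is bounded away from zero, (9) gives
$$\int_{y_k}^{y_{k-1}}dy/\Psi(y)\ge(1-o(1))\tau^{-2}$$
at all the other grid points. Summing over $t_k\le s\tau^3$ proves the lemma. ∎

### C. Comparison with the reference process

**Lemma 3.** *For the stationary reference process and fixed $s$, the probability that three consecutive sites are simultaneously vacant before time $s\tau^3$ tends to zero.*

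*Proof.* Label three consecutive sites $1,2,3$ and put $\theta_i=\Theta_i/T$. Near the diagonal of the 3-torus use the transverse coordinate $z=\theta_1+\omega\theta_2+\omega^2\theta_3$, with $\omega=e^{2\pi i/3}$. Define
$$U=\chi(|z|)\Big[\log\frac1{|z|}+\frac{\angle(z,1+\omega)+\angle(z,\omega+\omega^2)}{\sqrt3}\Big]\ge0 .$$
Here $\angle$ is the unsigned angle, and $\chi$ is a smooth cutoff with small support that equals one near zero. Varadhan and Williams [10] used functions of this type for Brownian motion in a wedge.

Let $\sigma$ be the first time that some triple in $\Lambda$ has $|z|\le\delta$, truncated at $s\tau^3$. Before $\sigma$ the rates are given by (1). In this proof $O(\cdot)$ may depend on $\delta$, but $C$ does not. By stationarity, the mean vacancy time up to $s\tau^3$ is at most $C\tau^2$. The mean collision time and the mean number of collisions are at most $C\tau$.

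*Collisions within the triple.* If sites 1 and 2 collide, each is reborn at rate $\frac12$. Therefore
$$\mathcal LU=T^{-1}\Big(\tfrac12(\partial_1+\partial_2)U+\tfrac14[\![(\partial_1-\partial_2)U]\!]\Big)+O(T^{-2}),$$
where $[\![\cdot]\!]$ is the jump from the side $\theta_1<\theta_2$ to the side $\theta_1>\theta_2$. At such a collision $z=\pm|z|(1+\omega)$. The derivative $\partial_1+\partial_2$ moves $z$ along this line at unit speed, and $\partial_1-\partial_2$ moves it perpendicularly at speed $\sqrt3$. Where $\chi=1$, the two terms are $\mp1/(2|z|)$ and $\pm1/(2|z|)$, and they cancel. Elsewhere they are bounded by $C$. The bond $(2,3)$ behaves in the same way. These collisions contribute at most $C+o(1)$ to $\mathbb E\int_0^\sigma\mathcal LU\,dt$.

*Other times.* A birth then crosses no kink of $U$. Each vacant site $i$ contributes
$$(1-\beta_i)\,\partial_iU/T+\beta_i\,\partial_i^2U/(2T^2)+O(T^{-3})\tag{11}$$
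to $\mathcal LU$. The error term integrates to $o(1)$.

The first term of (11) requires a collision with a site outside the triple. Under $\pi$ conditioned on such a collision, $z$ has a bounded density apart from an event of probability $O(1/\tau)$. Since $|\nabla U|\le C/|z|$ is locally integrable in the plane, this term contributes at most $C+o(1)$.

In the second term, the collision times can be included at a cost $o(1)$. Under the expectation, replace $\beta_idt$ by $dN_i=(dt+dr_i-d\Theta_i)/T$.

- The $dt$ parts sum to at most $C$, because $U$ is harmonic off its kinks where $\chi=1$.
- The $d\Theta_i$ parts are $O(\tau^2/T^3)$.
- The $dr_i$ parts are integrated by parts, using $r_i\le T$. Along the path, $\partial_i^2U$ has mean total variation $O(\tau)$: smooth motion gives $O(\tau^2/T)$, and each collision gives $O(1)$. These parts are thus $O(\tau/T^2)$.

Finally $\mathbb E[U(0);\sigma>0]\le C+o(1)$, since the logarithm is integrable. Dynkin's formula gives $\mathbb E[U(\sigma);\sigma>0]\le C+o(1)$ for each triple. Consequently
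$$\limsup\mathbb P(\sigma<s\tau^3)\le C\delta^2+C/\log(1/\delta).$$
Let $\delta\to0$. ∎

**Lemma 4.** *Let $t/\tau^3\to s>0$. From arbitrary initial states, the law of $r^\Lambda(t)$ is within $o(1)$ in total variation of a law whose entropy relative to $\pi_0^{\otimes\Lambda}$ is at most $Lh(s)+o(1)$.*

*Proof.* In a window, $\ell_x\le\sum_{y\in\Lambda}W_y$. Lemma 1(i) and Aldous' criterion show that the increasing processes $\ell_x(\tau^3\cdot)/T$ are tight, with continuous limits. The martingales $M_x(\tau^3\cdot)/T$ have vanishing jumps and no common jumps. By (2), their quadratic variations $N_x(\tau^3\cdot)/T^2$ converge to the identity. They therefore converge to independent Brownian motions.

Every subsequential limit of $\Delta_x(\tau^3\cdot)/T$ is thus a continuous semimartingale whose quadratic variation grows at rate 2. By the occupation time formula it spends zero time in $\mathbb Z$. Hence for each $\varepsilon>0$ there is $\delta>0$ such that, for large $\tau$ and with probability at least $1-\varepsilon$, all gaps are at least $\delta\tau$ at some time before $\varepsilon\tau^3$.

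Restart at the first such time and choose $\varepsilon'\le\varepsilon$ small. By Lemma 1(i), with probability at least $1-\varepsilon$ there is no collision for a further time $\varepsilon'\tau^3$. On this event the process coincides with $L$ independent sites, each reborn at rate one.

Such a site, started from $r$, has birth intensity $\sum_k\gamma_k(u-r-(k-1)\tau)$ at time $u$. Here $\gamma_k$ is the density of a sum of $k$ unit exponentials. Since $\gamma_k(y)\le Ck^{-1/2}e^{-c|y-k|/\sqrt k}$, this intensity is at most $C(\varepsilon')/\tau$ for $u\in[\varepsilon'\tau^3-\tau,\varepsilon'\tau^3]$. At time $\varepsilon'\tau^3$ the independent system therefore has a density with respect to $\pi$ that is bounded uniformly in $\tau$.

Started from such a density, the window process agrees with the reference process with probability $1-o(1)$, by Lemma 3. Apply Lemma 2 to the remaining time, which is at least $(s-2\varepsilon-o(1))\tau^3$. Average over the restart, using convexity of entropy, and let $\varepsilon\to0$.

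Replacing $\pi$ by $\pi_0^{\otimes\Lambda}$ costs $o(1)$, since under a law of bounded entropy the probability of a vacancy tends to zero. ∎

### D. The infinite lattice

Assume now the initial law of Theorem 1.

**Lemma 5.** *For all $s\ge0$ and $\varepsilon>0$ there is $L_0$ such that every fixed window $\Lambda\supset[-L_0,L_0]$ satisfies*
$$\limsup_{\tau\to\infty}\mathbb P\big(r_0^\Lambda(t)\ne r_0(t)\text{ for some }t\le s\tau^3\big)\le\varepsilon .$$
*Moreover, if $t/\tau^3\to s>0$, the law of $k$ consecutive coordinates of $r(t)$ is within $o(1)$ in total variation of a law with entropy at most $kh(s)+o(1)$ relative to $\pi_0^{\otimes k}$.*

*Proof.* The first statement, on a time range containing $t$, implies the second. Divide a long window into blocks of $k$ sites and apply Lemma 4. Entropy relative to a product law is superadditive and convex, so the average block marginal satisfies the required bound. All but a bounded number of the blocks have marginals within $k\varepsilon+o(1)$ of the marginal on $\mathbb Z$.

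The inequality $\mu(E)\le[H(\mu|\mu')+\log2]/\log(1/\mu'(E))$, applied with $k=2$, then gives for small $\delta$
$$\limsup\mathbb P(\text{a given gap at time }t\text{ is below }\delta\tau)\le\frac{2h(s)+\log2}{\log(1/3\delta)}.\tag{12}$$

The first statement is trivial at $s=0$. Suppose that it holds at $s$, and that a given gap at time $s\tau^3$ is at least $\delta\tau$ with probability at least $\delta$. We show that it holds at $s+\delta^2/(4A^2)$.

Fix $m$. Consider many bonds on each side of the origin, with a large spacing exceeding $2J+1$. By the hypothesis, their gaps at time $s\tau^3$ agree with high probability with those of independent window processes. So, with probability as close to one as desired, at least $m$ of them on each side have gap at least $\delta\tau$. Now take $\Lambda$ so large that, with high probability, $r^\Lambda=r$ up to time $s\tau^3$ on an interval containing all these bonds.

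Apply Lemma 1(ii) from time $s\tau^3$, with $A\sqrt n=\delta\tau/2$. Except with probability $2(2^{-m}+Cm2^{-J})$, one bond on each side has no collision in either process. Whenever the inner end of such a bond is vacant, its outer end is occupied in both processes. The two processes therefore continue to agree between these bonds. Taking $m$ and then $J$ large completes the step.

The first step uses $\delta_0$. By (12) and the monotonicity of $h$, all later steps can use one common $\delta$. Every $s$ is therefore reached. ∎

### E. Empty blocks and proof of Theorem 1

It remains to show that large empty regions contribute little to the vacancy density.

Let $I$ be a block of $k\le\tau$ sites, and let $V=\sum|r_{x+1}-r_x|$, summed over its bonds. Suppose that $I$ becomes empty at time $u+\tau$, with $u\ge0$. Then a particle was born in $I$ at time $u$, and none during $(u,u+\tau]$. In that interval each bond has exactly one occupied end for a time $|r_{x+1}(u)-r_x(u)|$. So one of two events occurs:

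- **(E1)** The integrated birth rate in $I$ over $(u,u+\tau]$ is at least $k/24$, but no birth takes place.
- **(E2)** $V(u)<k/12$. All sites of $I$ are then occupied at time $u$, by particles whose birth times satisfy $\sum|u_{x+1}-u_x|<k/12$.

Given the birth at $u$, (E1) has probability at most $e^{-k/24}$. For (E2), condition on the earliest of the $k$ births, supposing it is not before time zero. The mean number of suitable choices of later marks is at most
$$(k/6)^{k-1}/(k-1)!\le6\cdot2^{-k}.\tag{13}$$
Each site has at most one birth per time $\tau$. Hence
$$\alpha_k([t,t+\tau])\le Ce^{-ck}\qquad(t\ge2\tau,\ k\le\tau).\tag{14}$$

Take $k_*=\lfloor\sqrt\tau\rfloor$. With probability $1-Ce^{-ck_*}$, a block of this size contains an initial gap of at least $\delta_0\tau$. In that case it empties by time $\tau$ with probability at most $e^{-\delta_0\tau/2}$. Also, (E2) cannot then involve an initial particle, since this would force every initial $r_x$ to lie within $k_*/12$ of $0$ or $\tau$. Therefore
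$$g_{k_*}(t)\le C(1+t/\tau)e^{-c\sqrt\tau}.\tag{15}$$

Now let $t=(n+1)T$ with $n/\tau^2\to s$. Iterating (3) over a time interval of length $\tau$ gives, for $t'\in[t-T,t]$,
$$g_2(t')\le\sum_{k=2}^{k_*-1}\int_{t'-\tau}^{t'}\gamma_{k-1}(t'-u)\,\alpha_k(du)+\sup_{u\le t}g_{k_*}(u)+Ce^{-c\tau}.$$
With (15), this yields
$$\int_{t-T}^tg_2\le\sum_{k=2}^{k_*-1}\alpha_k([t-2T,t])+o(1).$$
For fixed $k\ge2$, at most $3k$ emptyings occur in this interval, and each involves a collision on the first bond of the block. By (12) and Lemma 1(i), such a collision has vanishing probability. Dominated convergence, using (14), gives $\int_{t-T}^tg_2\to0$. We may therefore replace $1-\rho=j+g_2$ by $j$ in Theorem 1.

Lemma 5 gives $g_1\to0$ throughout this period, so its first unit of time is negligible. On $(0,\tau]$ the law of $r_0(t)$ has density $a\mapsto j(t-\tau+a)$. Lemma 5 and Pinsker's inequality yield
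$$\limsup\int_0^1|q_n-1|\,da\le\min\{2,\sqrt{2h(s)}\}.$$
By (7), and since $3e^{-2\pi^2s}>2$ for $s<0.01$, this proves (b).

A particle born at time $u$ has phase $u-1$ modulo $T$. Hence $\int\varphi\,q_n\,da=\mathbb E\varphi(\Theta_0(t)/T)+o(1)$, and (6) proves (a). ∎

### F. Proof of Theorem 2

A change of time scale would alter the lifetime and make the path laws mutually singular. Instead we displace the marks while preserving every relevant ordering. The idea of moving nearly touching points together comes from Richthammer's work on planar point processes [11].

By the triangle inequality we may assume $a\le1/200$. Put $n=t/\tau$ and consider the marks $(x_i,u_i)$ with $|x_i|\le n$ and $0\le u_i<2t$. Regard time as a circle of length $2t$, and set
$$\xi_i=\max(|x_i|,|u_i-t|/\tau).$$
If $|x_i-x_j|\le1$, let $d_{ij}$ be the distance on the circle from $u_i-u_j$ to $\{0,\pm\tau\}$. Then $|\xi_i-\xi_j|\le1+d_{ij}/\tau$.

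A *chain* is a sequence of distinct marks in which consecutive marks lie on equal or adjacent sites. Its *cost* is the sum of the $d_{ij}$ over its steps. Let $m_i$ be the largest $m$ for which some $m$-step chain from $i$ costs at most $m/100$. The mean number of such chains is at most $18^m(m/100)^m/m!\le2^{-m}$. Hence $\mathbb P(m_i\ge m)\le2^{1-m}$.

Allowing chains with no steps, define
$$R_i=\min_{\text{chains from }i}\big[(200+1/\tau)\,\text{cost}+\xi_{\text{last mark}}\big].$$
An optimal chain costs at most $1/200$ per step, and so $\xi_i-m_i\le R_i\le\xi_i$.

Let $F(R)$ equal one for $R\le\sqrt n$, zero for $R\ge n/4$, and be affine in $\log R$ in between. Move the marks by the Lipschitz flow $\dot u_i=Q_i:=F(R_i)$ for a time $a$. Since $|Q_i-Q_j|\le Cd_{ij}$, no $d_{ij}$ reaches zero.

Outside an event of probability $O(n^22^{-n/8})$, all $m_i\le n/8$. Each $d_{ij}$ changes by at most $a$ during the flow, so optimal chains always have at most $n/8$ steps. Marks with $\xi_i\ge n/2$ then stay fixed. For all marks on equal or adjacent sites, inside or outside the box, the signs of $u_i-u_j$ and $u_i-u_j-\tau$ are preserved. So is the order of marks and initial deaths. The same marks therefore cause births.

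Marks with $|x_i|\le\sqrt n$ and $t-\tau\le u_i\le t+a$ move by exactly $a$. On these sites, the new state at time $t+a$ equals the old state at time $t$.

It remains to compare the laws of the marks. Given their sites and directions, their times are uniform on a torus. The flow changes this law by at most $a\,\mathbb E|\operatorname{div}Q|$ in total variation, as one sees by differentiating the integral of a test function along the flow. By Parseval's identity,
$$\mathbb E(\operatorname{div}Q)^2\le\mathbb E\sum_{i,j}(\partial_jQ_i)^2 .$$
Almost everywhere, $\partial_jR_i$ is bounded and vanishes unless $j$ lies on a fixed optimal chain. Also $|F'(R_i)|\le C(2+m_i)/[(1+\xi_i)\log n]$. Thus
$$\mathbb E(\operatorname{div}Q)^2\le\frac C{\log^2n}\,\mathbb E\sum_i\frac{(2+m_i)^3}{(1+\xi_i)^2}\le\frac{C_\tau}{\log n}.\qquad∎$$

## V. Critical behavior

**Theorem 3.** *Start from a single newborn particle.*

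*(a) If $\tau<2$, the mean total number of births is at most $2\tau/(2-\tau)$, and the process dies out.*

*(b) For all sufficiently large $\tau$, it survives with probability at least $1-Ce^{-c\tau}$. For such $\tau$ there is also a translation-invariant stationary law with positive density.*

*Proof of (a).* This is the analogue of Harris' bound [1]. Put
$$\psi(a)=a/2+a(\tau-a)/4,\qquad S=\sum_x\psi(|r_{x+1}-r_x|).$$
Consider a bond with exactly one particle, of remaining lifetime $a$. Aging changes its term at rate $-\frac12-\frac14(\tau-2a)$. A birth along the bond occurs at rate $\frac12$ and changes the term by $\psi(\tau-a)-\psi(a)=\frac12(\tau-2a)$. By the same formula, that birth changes the term of the newborn's other bond by at most $\tau/2$.

Hence $\mathcal LS\le-(1-\tau/2)\sum_x\beta_x$. Since $S\ge0$ and $S(0)=\tau$, the bound follows. ∎

*Proof of (b).* Divide $\mathbb Z$ into blocks $I_i$ of $k=\lfloor\tau/10\rfloor$ sites. Allow any initial state with at most one particle per block, all newborn, and count these particles as marks at time zero.

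While $I_i$ is nonempty and $I_{i+1}$ is empty, call a birth immediately to the right of the rightmost particle of $I_i$ an *advance*. Advances occur at rate $\frac12$. Define advances to the left likewise. Call the cell $(i,m)$ *closed* if one of the following happens during $(m\tau,(m+1)\tau]$:

- one of $I_{i-1},I_i,I_{i+1}$ becomes empty;
- in one direction, the advances from $I_i$ have integrated rate $\tau/2$ but number fewer than $k$.

A particle born in this time interval lives until its end, so $k$ advances reach the next block. Therefore, if $(i,m)$ is open and $I_i$ is nonempty at time $m\tau$, both $I_{i\pm1}$ are nonempty at time $(m+1)\tau$.

Take $N$ cells at mutual $\ell^\infty$ distances greater than 3. Each has $O(k)$ possible reasons to be closed: too few advances, (E1) following a birth at a specified site, or (E2) in one of its blocks. Fix one reason for each cell.

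The first two kinds concern counting processes $J$ with compensators $\hat J$ and no common jumps. The product of the expressions $2^{-J}e^{\hat J/2}$ is a supermartingale. Each such cell therefore contributes a factor $2^ke^{-\tau/4}$ or $e^{-k/48}$ to their joint probability.

The events (E2) imply events that depend only on the marks in disjoint regions. These are independent, and by (13) each has probability at most $C\tau2^{-k}$.

One of these two groups contains at least $N/2$ cells. Summing over the reasons, all $N$ cells are closed with probability at most $\gamma^N$, where $\gamma=Ce^{-c\tau}$.

This is the hypothesis of Theorems 4.1 and 4.2 of [12], on oriented percolation with dependence range 3. They state that, for $\gamma\le6^{-196}$:

- the cluster of the origin is finite with probability at most $55\gamma^{1/49}$;
- the probability of reaching $(0,2m)$ from level zero has lower limit at least $19/20$.

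The first statement gives survival. To use the second, start with one particle in every block and take a limit point of the laws at times $2m\tau$. It is stationary by Theorem 2. Since $\mathbb P(0<r_x(t)\le\varepsilon)\le\varepsilon$ for $t>\tau$, no particles are lost in the limit, and $I_0$ is nonempty with probability at least $19/20$. Averaging over $k$ translates gives the required law. ∎

## VI. Conclusion

The absorbing and active phases reported in [2] both exist on the one-dimensional lattice, and oscillations are transient for every lifetime. For large $\tau$ they have period $\tau+1$ and last for a number of periods of order $\tau^2$. On that scale they are damped at least at the mean-field rate $2\pi^2/\tau^3$.

Several questions remain. Theorem 1 takes $\tau\to\infty$ at fixed $t/\tau^3$, so it does not give exponential convergence at fixed $\tau$, nor the exact lattice damping constant. The survival threshold in Theorem 3 has not been optimized. The uniqueness of $\tau_c$ and the directed percolation exponents still rest on numerical evidence.
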